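\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Singularities that lie on no Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
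\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
In every dimension at least four we construct a klt singularity which does not occur on any variety of Fano type. In dimension five it can be chosen to be a canonical complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(X,x)$ be a klt singularity. We say that it \emph{occurs} on a variety $V$ if it is analytically isomorphic to the germ of $V$ at some point. If $X$ has a good $\bC^*$-action with vertex $x$, then $(X,x)$ occurs on the projective cone, which is of Fano type. This covers all klt surface singularities. In general, $(X,x)$ degenerates to such a cone by means of a Koll\'ar component (\cite{Xu}), and this is the basis of the analogy between klt singularities and Fano varieties. It is natural to ask whether every klt singularity itself occurs on a variety of Fano type. An affirmative answer would reduce local questions, such as those on minimal log discrepancies, to global ones.

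We show that the answer is negative.

\begin{thm}\label{intro}
\begin{enumerate}
\item[(i)] For every $n\geq 4$ there is an $n$-dimensional klt singularity, the quotient of a hypersurface singularity by an involution, which occurs on no variety of Fano type.
\item[(ii)] There is a five-dimensional canonical complete intersection singularity which occurs on no variety of Fano type.
\end{enumerate}
\end{thm}

The examples are algebraic families of cones over Fano varieties. The analytic germ remembers the curve that the family traces in the moduli space. We prove that on a variety of Fano type this curve has bounded gonality.

For (i) we bound the degree of irrationality of the divisors of log discrepancy at most $1-t$ (Proposition \ref{small}). This is a variant of the work of Birkar--Loginov \cite{BL} and Birkar--Qu \cite{BQ} on degenerations of Fano varieties, and the idea of using a toroidal model of a bounded family is taken from \cite{BQ}. The divisor relevant to (ii) has log discrepancy $1$. No such bound holds for all divisors of log discrepancy $1$, as hypersurfaces in $\bP^n$ show. We prove a bound for crepant divisors which are fibered in birationally rigid Fano varieties with empty anticanonical system (Proposition \ref{crepant}). Both bounds rest on Birkar's theorems \cite{B1}, \cite{B2}, and the rigid Fano threefolds are provided by Okada \cite{Ok}. Our constants are not explicit, and the method does not decide the cases of three-dimensional, isolated or terminal singularities.

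Section 2 collects the facts we use. In Section 3 we prove the two bounds, and in Section 4 we construct the singularities of Theorem \ref{intro}.

Unless another field is named, varieties are over $\bC$. Divisors have rational coefficients, and $a(E;V,B)$ denotes the log discrepancy.

\section{Preliminaries on varieties of Fano type}

\begin{defn}
A normal projective variety $V$ is \emph{of Fano type} if there is a klt pair $(V,\Delta)$ with $-(K_V+\Delta)$ ample. A projective lc pair $(V,B)$ with $B\geq 0$ is \emph{log Calabi--Yau} if $K_V+B\sim_\bQ 0$. If moreover $NB$ is integral and $N(K_V+B)\sim 0$, then $B$ is an \emph{$N$-complement}.
\end{defn}

\begin{say}\label{form}
An $N$-complement has the form $B=-\frac1N\dv\omega$ for a rational $N$-canonical form $\omega$. The same formula gives the crepant transform of $B$ on every normal birational model, and
$$a(E;V,B)=1+\tfrac1N\ord_E\omega\in\tfrac1N\bZ .$$
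\end{say}

\begin{say}\label{ft}
A variety of Fano type carries a klt log Calabi--Yau boundary. The target of a contraction from it is of Fano type. If it is $\bQ$-factorial, we can run a terminating minimal model program (MMP) for any divisor, and all the steps are of Fano type (\cite[Lemma 2.8]{PS}, \cite[Corollary 1.3.2]{BCHM}).

Let $(V,B)$ be log Calabi--Yau with $V$ of Fano type. Given finitely many exceptional divisors $E_i$ with $a(E_i;V,B)<1$, there is a $\bQ$-factorial model $Y\to V$ of Fano type which extracts exactly the $E_i$. Indeed, apply \cite[Corollary 1.4.3]{BCHM} to the klt log Fano pair $(V,(1-\epsilon)B+\epsilon\Delta)$ for small $\epsilon>0$.
\end{say}

\begin{prop}[{\cite[Theorem 1.7]{B1}}]\label{compl}
For $n\in\bN$ and a rational number $t\in[0,1]$ there is $N=N(n,t)$ with the following property. Let $V$ be $\bQ$-factorial, of Fano type and of dimension $n$. If $(V,B)$ is log Calabi--Yau and $B\geq tE$ for a prime divisor $E$ on $V$, then there is an $N$-complement $B^+\geq tE$.
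\end{prop}

The cited theorem assumes that $-(K_V+tE)$ is nef. One reduces to this case by running a $-(K_V+tE)$-MMP and pulling the complement back, as in \cite[6.1]{B1}.

\begin{prop}[{\cite[Theorem 1.1]{B2}}]\label{bab}
For fixed $d$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $d$ form a bounded family.
\end{prop}

\begin{defn}
Let $f:V\to Z$ be a contraction and $E$ a prime divisor over $V$. We call $E$ \emph{horizontal} if $\ord_E$ is trivial on $\bC(Z)$. Otherwise $\ord_E$ restricts to $m_E\ord_P$ for a prime divisor $P$ over $Z$ and an integer $m_E\geq1$, and we say that $E$ \emph{lies over} $P$. For an lc pair $(V,B)$ we put
$$c(P;B)=\inf\{a(E;V,B)/m_E \mid E\text{ lies over }P\}.$$
\end{defn}

\begin{prop}[\cite{Am}]\label{cbf}
Let $(V,B)$ be log Calabi--Yau with $V$ of Fano type, $f:V\to Z$ a contraction and $P$ a prime divisor over $Z$. For every $c>c(P;B)$ there is a log Calabi--Yau pair $(Z,B_Z)$ with $a(P;Z,B_Z)<c$.
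\end{prop}

Indeed, take $E$ over $P$ with $a(E;V,B)/m_E<c$. A small perturbation of $B$ towards a klt log Calabi--Yau boundary keeps this inequality, so we may assume that $(V,B)$ is klt. Then \cite[Theorem 0.2]{Am} gives a klt log Calabi--Yau pair $(Z,B_Z)$. By its construction, the crepant transform of $B_Z$ on a high model is the sum of the discriminant and an effective divisor. The coefficient of $P$ in the discriminant is $1-c(P;B)$.

\begin{prop}[{\cite[Theorem 1.1]{ADK}}]\label{adk}
Let $\cX\to H$ be a dominant morphism of projective varieties and $\cD\subsetneq\cX$ a closed subset. There are smooth projective birational models $\cX'\to\cX$ and $H'\to H$ with simple normal crossing divisors $D_{\cX'}$ and $D_{H'}$ such that the induced map $\cX'\to H'$ is a toroidal morphism and $\cX'\setminus D_{\cX'}$ maps isomorphically onto an open subset of $\cX\setminus\cD$.
\end{prop}

\begin{prop}[{\cite[Theorem 1.1]{HX}}]\label{hx}
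Let $(Y,\Theta)$ be a dlt pair, projective over a normal variety $U$. Assume that it has a good minimal model over a dense open subset $U^0\subset U$, and that every stratum of $\lfloor\Theta\rfloor$ meets the inverse image of $U^0$. Then $(Y,\Theta)$ has a good minimal model over $U$.
\end{prop}

\begin{defn}
A $\bQ$-factorial terminal Fano variety $W$ of Picard number one is \emph{birationally rigid} if every Mori fiber space birational to $W$ is isomorphic to $W$.
\end{defn}

\begin{lem}\label{rigid}
Let $W$ be birationally rigid of dimension at least two, over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item[(i)] There is no dominant rational map $W\dashrightarrow T$ with rationally connected general fibers and $0<\dim T<\dim W$. In particular, $W$ is not ruled.
\item[(ii)] If a normal projective variety birational to $W$ has a $1$-complement, then $|-K_W|\neq\emptyset$.
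\end{enumerate}
\end{lem}

\begin{proof}
(i) Resolve the map and run an MMP over $T$. It ends with a Mori fiber space over a base of positive dimension, a contradiction.

(ii) Pass to a $\bQ$-factorial dlt modification $W'$ (\cite[Theorem 1.34]{Ko2}), and then extract all exceptional divisors $G$ with $a(G;W',0)\leq1$. We obtain a $\bQ$-factorial terminal variety on which the crepant transform of the complement is an effective anticanonical Weil divisor. An MMP from this variety ends with $W$, and we push the divisor forward.
\end{proof}

\section{Irrationality of divisors over varieties of Fano type}

\noindent
We begin with the invariant to be bounded.

\begin{defn}
The \emph{degree of irrationality} $\irr(V)$ of a variety $V$ is the least degree of $\bC(V)$ over a purely transcendental extension of $\bC$. For a curve it is the gonality, denoted by $\gon$.
\end{defn}

\begin{say}\label{gon}
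If $V$ dominates a curve $C$, then $\gon(C)\leq\irr(V)$. Indeed, take a map $V\dashrightarrow\bP^{\dim V}$ of degree $\irr(V)$. The inverse image of a general line has a component which dominates $C$, and gonality does not increase under dominant maps of curves.
\end{say}

\begin{lem}\label{mfs}
Let $V$ be of Fano type and of positive dimension, and let $B$ be an $N$-complement. There are a birational model $V'$ of Fano type and a contraction $f:V'\to Z$ with $\dim Z<\dim V$ such that:
\begin{enumerate}
\item[(i)] every prime divisor $G$ on $V'$ which is exceptional over $V$ has $a(G;V,B)=0$; in particular, the crepant transform $B'$ of $B$ is an $N$-complement;
\item[(ii)] the generic fiber $F$ of $f$ is a $\frac1N$-lc Fano variety.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $V$ is $\bQ$-factorial. There are finitely many divisors $G$ with $a(G;V,0)<\frac1N$, and they have $a(G;V,B)=0$ by \ref{form}. Extract them by \ref{ft}. The resulting variety $Y$ is $\frac1N$-lc, because the pull-back of $K_V$ is the sum of $K_Y$ and an effective divisor. As $-K_Y$ is big, a $K_Y$-MMP ends with a Mori fiber space, which has the required properties.
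\end{proof}

\begin{prop}\label{step}
For $n,N\in\bN$ there is $C=C(n,N)$ such that the following hold in the situation of Lemma \ref{mfs} with $\dim V=n$.
\begin{enumerate}
\item[(i)] $\irr(V)\leq C\irr(Z)$.
\item[(ii)] Let $E$ be a prime divisor over $V'$ which lies over $P$; put $P=Z$ if $E$ is horizontal. Assume either that $a(E;V',B')<1$, or that $E$ is exceptional over $V'$ and not ruled. Then $\irr(E)\leq C\irr(P)$.
\item[(iii)] For every prime divisor $P$ over $Z$, the number $c(P;B')$ is rational with denominator at most $NC$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=\bC(Z)$ and $d=\dim F$.

\emph{Step 1: the constant.}
By Proposition \ref{bab}, a bounded multiple of $-K_F$ embeds $F$ with bounded degree in a projective space over $K$ of bounded dimension. The divisor $B'|_F\sim_\bQ-K_F$ has coefficients at least $\frac1N$, so its support has bounded degree. Hence $(F,\supp B'|_F)$ is the fiber over a $K$-point of a family of finite type over $\bC$ which depends only on $n$ and $N$.

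Apply Proposition \ref{adk} and Noetherian induction to this family. We obtain finitely many toroidal morphisms $\cX'\to H'$ of smooth projective varieties, with open subsets $H^\circ\subset H'\setminus D_{H'}$, which have the following property. For one of them and some $K$-point of $H^\circ$, the fiber $\cX'_K$ is a resolution of $F$, and $\cX'_K\setminus D_{\cX'}$ is an open subset of $F\setminus\supp B'$.

The sheaf $\Omega^1_{\cX'/H'}(\log)$ is locally free. Cover $\cX'$ by finitely many open sets on each of which it has a basis $d\log g_1,\dots,d\log g_d$, where the $g_i$ are rational functions invertible off $D_{\cX'}$. Shrinking $H^\circ$ in the course of the induction, we may assume that each map $g=(g_1,\dots,g_d)$ is generically finite of constant degree on the fibers over $H^\circ$. Let $A$ be the matrix of multiplicities of the components of $D_{\cX'}$ in the pull-backs of the components of $D_{H'}$. Choose $C$ to bound all these degrees and the absolute values of all minors of the matrices $A$. Then $[K(F):K(g)]\leq C$, which gives (i).

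\emph{Step 2: a toroidal model.}
Let $\cO\subset K$ be the valuation ring of $P$, with uniformizer $s$ and residue field $\kappa=\bC(P)$. In the horizontal case let $\cO=\kappa=K$. The $K$-point of Step 1 extends to $\spec\cO\to H'$, which is a morphism of log schemes for the standard log structure on $\spec\cO$.

Let $\cY_0$ be the base change of $\cX'$ in the category of fine and saturated log schemes. It is projective and log smooth over $\cO$, with generic fiber $\cX'_K$. It is therefore log regular, in particular normal, and it has a toroidal resolution $\cY\to\cY_0$ (\cite{Ka}). Denote the reduced boundaries by $\cD_0$ and $\cD$; they contain the special fibers. The pair $(\cY_0,\cD_0)$ is lc, $K_{\cY_0}+\cD_0$ is Cartier, and its pull-back is $K_\cY+\cD$. The crepant transform $B_0$ of $B'$ on $\cY_0$ is supported on $\cD_0$ and has coefficients at most $1$. Thus $\cD_0-B_0$ is an effective $\bQ$-Cartier divisor.

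\emph{Step 3: proof of \textup{(ii)}.}
First we show that $a(E;\cY_0,\cD_0)=0$. This number is a non-negative integer and is at most $a(E;V',B')$, which settles the first case. In the second case $E$ is a divisor on $\cY$, since exceptional divisors over regular schemes are ruled (Abhyankar, see \cite[VI.1.2]{Ko1}). As $E$ is exceptional over $V'$, it is a component of $\cD$.

Choose $g$ on an open set which contains the image of the center of $E$. Assume that $E$ is not horizontal, and let $z_1,\dots,z_k\in\cO$ lift a transcendence basis of $\kappa$. The form
$$\eta=d\log g_1\wedge\dots\wedge d\log g_d\wedge d\log s\wedge dz_1\wedge\dots\wedge dz_k$$
generates $K_{\cY_0}+\cD_0$ at the center of $E$, so it has a simple pole along $E$. Choose a basis $h_1,\dots,h_d,\mu$ of the group of monomials in $g_1,\dots,g_d,s$ such that $\ord_Eh_i=0$ and $\ord_E\mu>0$. Then
$$0\neq\res_E\eta=\pm\ord_E(\mu)\; d\log\bar h_1\wedge\dots\wedge d\log\bar h_d\wedge d\bar z_1\wedge\dots\wedge d\bar z_k .$$
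Hence the residues $\bar h_i$ are algebraically independent over $\kappa$. It follows that $\ord_E$ has value group $m_E\bZ$ and residue field $\kappa(\bar h)$ on $K(h)$.

Now $s$ is the product of $\mu^e$ and a monomial in the $h_i$, where $e=m_E/\ord_E\mu$. So $K(g)=K(h,\mu)$ has degree at most $e$ over $K(h)$ and ramification index at least $e$. Its residue field is therefore also $\kappa(\bar h)$, and
$$[\bC(E):\kappa(\bar h)]\leq[K(F):K(g)]\leq C.$$
This gives $\irr(E)\leq C\irr(P)$.

If $E$ is horizontal, omit $s$ from $\eta$. Since $\eta$ has a pole, some $g_i$ has non-zero order, and we obtain a basis $h_1,\dots,h_{d-1},\mu$ as before. The valuation is then the $\mu$-adic one on $K(g)=K(h)(\mu)$, up to a multiple, and we conclude in the same way.

\emph{Step 4: proof of \textup{(iii)}.}
Let $c$ be the minimum of $a(G;V',B')/m_G$ over the components $G$ of the special fiber of $\cY_0$. Then $B_0+c\dv s\leq\cD_0$, and hence $c=c(P;B')$. By \ref{form}, it suffices to show that $m_G\leq C$.

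Consider the images of the generic point of $G$ in $\cX'$ and $H'$. Let $x_i$ and $y_j$ be local equations of the boundary components through these two points. Let $A'$ be the corresponding submatrix of $A$, and put $b=(\ord_Py_j)_j$. By the construction of the base change, the characteristic monoid of $\cY_0$ at the generic point of $G$ is dual to the monoid of non-negative integral solutions $(w,w_0)$ of $A'w=w_0b$. By log regularity this monoid is $\bN$, generated by $((\ord_Gx_i)_i,m_G)$. All the entries of this vector are positive, so $A'w=b$ has a unique rational solution, and $m_G$ is the least common denominator of that solution. By Cramer's rule, $m_G$ divides a non-zero minor of $A'$.
\end{proof}

The following is the first bound.

\begin{prop}\label{small}
For $n\in\bN$ and a rational number $t\in(0,1]$ there is $\gamma(n,t)$ with the following property. Let $V$ be of Fano type and of dimension at most $n$, and let $(V,B)$ be log Calabi--Yau. Then $\irr(V)\leq\gamma(n,t)$, and $\irr(E)\leq\gamma(n,t)$ for every prime divisor $E$ over $V$ with $a(E;V,B)\leq1-t$.
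\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The bound for $\irr(V)$ follows from Proposition \ref{compl}, Lemma \ref{mfs} and Proposition \ref{step} (i), since $Z$ is of Fano type.

For $E$, we may assume by \ref{ft} that $V$ is $\bQ$-factorial and that $E$ is a divisor on $V$. By Proposition \ref{compl} we may assume that $B$ is an $N(n,t)$-complement. Take $V'\to Z$ as in Lemma \ref{mfs}. By Proposition \ref{step} (ii) it suffices to bound $\irr(P)$. If $P=Z$, this is the induction hypothesis. Otherwise $c(P;B')\leq1-t$. Proposition \ref{cbf} then gives a log Calabi--Yau pair $(Z,B_Z)$ with $a(P;Z,B_Z)\leq1-t/2$, and so $\irr(P)\leq\gamma(n-1,t/2)$.
\end{proof}

The next is the bound for crepant divisors.

\begin{prop}\label{crepant}
For $n\geq4$ there is $\gamma'(n)$ with the following property. Let $V$ be of Fano type and of dimension $n$, and let $\Sigma\subset V$ be an irreducible curve at whose generic point $K_V$ is Cartier. Let $E$ be a prime divisor over $V$ with center $\Sigma$ and $a(E;V,0)=1$. Assume that $\bC(E)$ is the function field of a variety $W$ over $\bC(\Sigma)$ whose base change $\overline W$ to the algebraic closure is birationally rigid, with $|-K_{\overline W}|=\emptyset$. Then $\gon(\Sigma)\leq\gamma'(n)$.
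\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not rational. Then $E$ is not ruled, because a ruling would be contracted by $E\dashrightarrow\Sigma$, against Lemma \ref{rigid} (i). By \ref{gon} it suffices to bound $\irr(E)$.

\emph{Step 1: reduction to one case.}
Apply Proposition \ref{compl} with $t=0$ to a small $\bQ$-factorialization of $V$. We obtain an $N$-complement $B=-\frac1N\dv\omega$ on $V$, with $N$ depending only on $n$. If $a(E;V,B)<1$, then $a(E;V,B)\leq1-\frac1N$ and Proposition \ref{small} applies. So assume that $a(E;V,B)=1$, that is, $\Sigma\not\subset\supp B$.

Take $V'\to Z$ as in Lemma \ref{mfs}. By (i) of that lemma, $E$ is exceptional over $V'$. Hence $\irr(E)\leq C\irr(P)$ by Proposition \ref{step} (ii), and we are done if $P=Z$ or $P$ is a point. Otherwise $c(P;B')\leq 1/m_E\leq1$. If $c(P;B')<1$, then $c(P;B')\leq1-\frac1{NC}$ by Proposition \ref{step} (iii), and Propositions \ref{cbf} and \ref{small} bound $\irr(P)$. It remains to exclude the case
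$$\dim P\geq1,\qquad m_E=1,\qquad c(P;B')=1.$$

\emph{Step 2: a model with effective boundary.}
Let $(\cY,\cD)$ and $s$ be as in the proof of Proposition \ref{step}. On $\cY$ put $\Phi=\dv s$ and
$$\Gamma=-\tfrac1N\dv(\omega/s^N).$$
Since $c(P;B')=1$, we have $\Gamma\leq\cD$. The divisor $E$ is a component of $\Phi$, and its coefficient in $\Gamma$ is $1$.

Spread $\cY$ out to a projective morphism onto a smooth variety $U$ with function field $K$, on which $P=\dv s$. We shrink $U$ freely around the generic point of $P$. Write $\Gamma=\Gamma_h^+-\Gamma_h^-+\Gamma_v$, where $\Gamma_v$ is vertical and $\Gamma_h^\pm$ are effective and horizontal without common components. For a small rational $\epsilon>0$ put
$$\Theta=\Gamma_h^++\Phi_{\rm red}-\epsilon\Phi,\qquad R=\Gamma_h^-+\Phi_{\rm red}-\Gamma_v .$$
Then $(\cY,\Theta)$ is dlt, the strata of $\lfloor\Theta\rfloor$ dominate $U$, and
$$K_\cY+\Theta\sim_\bQ R\geq0,\qquad E\not\subset\supp R .$$

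Over a dense open subset of $U$, the variety $\cY$ maps birationally to $V'$ and $R$ is exceptional. There an MMP over $V'$ contracts $R$ (\cite[Theorem 3.5]{B0}) and gives a good minimal model. By Proposition \ref{hx}, $(\cY,\Theta)$ has a good minimal model $\cY^m$ over $U$. Only components of $R$ are contracted, so $E$ is a divisor on $\cY^m$.

The push-forward $R^m$ is semiample over $U$. On the generic fiber every multiple of it has only one section up to scalars, so $R^m$ is vertical. It is nef over $U$ and does not contain the component $E$ of the fiber over $P$. Therefore $R^m=0$ by Zariski's lemma. Thus $\Gamma^m=\Theta^m+\epsilon\Phi^m$ is effective. The pair $(\cY^m,\Gamma^m)$ is lc, as it is crepant to $(\cY,\Gamma)$.

Let $E^\nu$ be the normalization of $E\subset\cY^m$. By adjunction (\cite[Section 4.1]{Ko2}), the divisor
$$B_E=-\tfrac1N\dv\res_E(\omega/s^N)$$
is effective and $(E^\nu,B_E)$ is lc.

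\emph{Step 3: the fibers of $E$ over $P$.}
The generic fiber of $\cY^m\to U$ is geometrically uniruled. Hence so is every component of the geometric generic fiber of $E\to P$ (\cite[IV.1.7]{Ko1}). So the maximal rationally connected fibration $E\dashrightarrow T$ over $P$ has fibers of positive dimension. As $\Sigma$ is not rational, $E\dashrightarrow\Sigma$ factors through $T$. Lemma \ref{rigid} (i) shows that $\bC(T)=\bC(\Sigma)$.

Since $\dim P\geq1$, the field $\bC(\Sigma)$ is thus the algebraic closure of $\bC(P)$ in $\bC(E)$. It follows that the generic fiber $W'$ of $E^\nu\to P$ is a normal projective variety over $\bC(\Sigma)$ which is birational to $W$.

\emph{Step 4: the contradiction.}
Let $\omega_0$ generate the canonical sheaf of $V$ at the generic point of $\Sigma$. As $\Sigma\not\subset\supp B$, we have $\omega=u\,\omega_0^{\otimes N}$ for a unit $u\in\cO_{V,\Sigma}$. Since $\ord_E\omega_0=0$ and $\ord_Es=1$, the residue $\theta=\res_E(\omega_0/s)$ is a non-zero rational top form on $E$, and
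$$\res_E(\omega/s^N)=\bar u\,\theta^{\otimes N},\qquad \bar u\in\bC(\Sigma)^* .$$
The function $\bar u$ is a constant on $W'$, so $B_E|_{W'}=-\dv\theta|_{W'}$. Hence $B_E|_{W'}$ is a $1$-complement. After base change to the algebraic closure, Lemma \ref{rigid} (ii) gives $|-K_{\overline W}|\neq\emptyset$, a contradiction.
\end{proof}

\section{A construction of the singularities}

\noindent
We use two families of Fano varieties. In each case $H$ is a vector space of equations, $H^\circ\subset H$ is a dense open subset, and $G$ is a group of coordinate changes.

\begin{say}\label{cubic}
Let $H$ be the space of cubic forms in four variables, $H^\circ$ the locus of smooth cubic surfaces, and $G=GL_4$. Then $\dim H-\dim G=4$.
\end{say}

\begin{say}\label{wci}
Let $S=\bC[x_2,\dots,x_7]$ with $\deg x_i=i$, and $H=S_{12}\oplus S_{14}$. For $(f_1,f_2)$ in a dense open subset $H^\circ$, the threefold
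$$W=\{f_1=f_2=0\}\subset\bP(2,3,4,5,6,7)$$
is a well-formed quasi-smooth Fano threefold with terminal singularities, and it is birationally rigid (\cite{Ok}, family No.~60). By the Lefschetz principle the same holds for the points of $H^\circ$ with values in the algebraic closure of a function field. As $-K_W=\cO_W(1)$ and $S_1=0$, we have $|-K_W|=\emptyset$.

Let $G$ be generated by the graded automorphisms of $S$ and the substitutions $(f_1,f_2)\mapsto(\alpha f_1,\beta f_2+\delta x_2f_1)$ with $\alpha\beta\neq0$. Counting monomials gives $\dim H=16+23$ and $\dim G\leq14+3$.
\end{say}

\begin{say}\label{curve}
In both cases, Rosenlicht's theorem gives two algebraically independent $G$-invariant rational functions on $H$. They define a dominant $G$-invariant map $\rho:H\dashrightarrow\bA^2$. Let $C_e\subset\bA^2$ be a general curve of degree $e\geq2$. By Noether's theorem, $\gon(C_e)=e-1$. Choose a smooth locally closed curve $T_e\subset H^\circ$ along which $\rho$ is defined and which dominates $C_e$. Fix a point $p_0\in T_e$.

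In the case of \ref{cubic}, we define for $n\geq4$
$$X_{n,e}=\bigl(\{(x,f)\in\bA^4\times T_e\mid f(x)=0\}/(x\mapsto-x)\bigr)\times\bA^{n-4},$$
with the base point $(0,p_0,0)$. In the case of \ref{wci}, we define
$$X'_e=\{(x,(f_1,f_2))\in\bA^6\times T_e\mid f_1(x)=f_2(x)=0\},$$
with the base point $(0,p_0)$.
\end{say}

The two lemmas below show that the germs at the base points remember the curve $C_e$.

\begin{lem}\label{germ1}
The variety $X_{n,e}$ is klt of dimension $n$. If its germ occurs on a normal variety $V$, then there is a prime divisor $E$ over $V$ which dominates $C_e$, such that $K_V$ is $\bQ$-Cartier at the generic point of the center of $E$ and $a(E;V,0)=\frac12$.
\end{lem}

\begin{proof}
The variety $X_{n,e}$ is a family of affine cones over cubic surfaces $W$ polarized by $-2K_W$, and its singular locus is the locus of vertices. The blow-up of this locus is a resolution. Its exceptional divisor is the family of cubic surfaces, and has log discrepancy $\frac12$ by adjunction. So $X_{n,e}$ is klt.

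Assume that the germ occurs at $v\in V$. Let $\Sigma$ be the component of the singular locus through $v$; it is unique and smooth at $v$. The analytic isomorphism gives a non-constant map $\varphi:(\Sigma,v)\to T_e$. Blowing up commutes with analytification. Hence, over a Zariski neighborhood of $v$, the exceptional divisor $E$ of the blow-up of $\Sigma$ is a smooth family of cubic surfaces, and $a(E;V,0)=\frac12$.

The relative anticanonical embedding of $E$ defines a rational map $\psi:\Sigma\dashrightarrow H$, regular at $v$, with $\psi(\sigma)\in G\cdot\varphi(\sigma)$ for $\sigma$ near $v$. Thus $\rho\circ\psi=\rho\circ\varphi$ near $v$, and the algebraic map $\rho\circ\psi$ is a dominant map from $\Sigma$ to $C_e$.
\end{proof}

\begin{lem}\label{germ2}
The variety $X'_e$ is a canonical local complete intersection of dimension five. If its germ occurs on a variety $V$ of Fano type, then there are $\Sigma$ and $E$ as in Proposition \ref{crepant} such that $\Sigma$ dominates $C_e$.
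\end{lem}

\begin{proof}
By quasi-smoothness, $X'_e$ is a normal complete intersection in $\bA^6\times T_e$ which is singular exactly along $0\times T_e$. Consider the weighted blow-up with weights $2,\dots,7$. Its exceptional divisor is the family of the threefolds $W$, and has log discrepancy $27-26=1$.

Locally, this blow-up is a cyclic quotient of $\bA^3\times\bA^1\times T_e$, where the action on $\bA^3$ defines a terminal point of $W$. It is therefore terminal by the Reid--Tai criterion. Hence $X'_e$ is canonical, and a small analytic neighborhood of the base point has exactly one crepant exceptional divisor.

Assume that the germ occurs at $v\in V$, and define $\Sigma$ and $\varphi$ as in the previous proof. Then $K_V$ is Cartier near $v$. Let $\pi:\widetilde V\to V$ be a resolution. Near $v$ we have $K_{\widetilde V/V}\geq0$, so the crepant divisor appears on $\widetilde V$. Let $E\subset\widetilde V$ be the algebraic prime divisor which contains it. Then $E$ has center $\Sigma$ and $a(E;V,0)=1$. By uniqueness, $E$ coincides with the crepant divisor over a small analytic neighborhood of $v$.

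Put $I_k=\pi_*\cO_{\widetilde V}(-kE)$. Near $v$, the analytification of $I_k$ is generated by the monomials of weight at least $k$. So the graded $\cO_\Sigma$-algebra $\mathcal A=\bigoplus_kI_k/I_{k+1}$ is, analytically near $v$, the quotient of $\cO_\Sigma[x_2,\dots,x_7]$ by the two equations given by $\varphi$.

Choose algebraic sections of $\mathcal A$ which agree with $x_2,\dots,x_7$ at $v$. They differ from the analytic generators by a graded coordinate change. By faithful flatness and Nakayama's lemma, they generate $\mathcal A$ over $\cO_{\Sigma,v}$ with one relation of degree $12$ and one of degree $14$. These relations define a rational map $\psi:\Sigma\dashrightarrow H$ with $\psi(v)=p_0$ and $\psi(\sigma)\in G\cdot\varphi(\sigma)$ for $\sigma$ near $v$. As before, $\rho\circ\psi$ maps $\Sigma$ dominantly to $C_e$.

Finally, $\bC(E)$ is the field of homogeneous fractions of degree zero of $\mathcal A\otimes\bC(\Sigma)$. This is the function field of the threefold over $\bC(\Sigma)$ defined by $\psi\in H^\circ(\bC(\Sigma))$, which has the required properties by \ref{wci}.
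\end{proof}

The following contains Theorem \ref{intro}.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If $n\geq4$ and $e>\gamma(n,\frac12)+1$, then the germ of $X_{n,e}$ occurs on no variety of Fano type.
\item[(ii)] If $e>\gamma'(5)+1$, then the germ of $X'_e$ occurs on no variety of Fano type.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that the germ occurs on a variety $V$ of Fano type.

In case (i), choose a log Calabi--Yau pair $(V,B)$ and take $E$ as in Lemma \ref{germ1}. Then $a(E;V,B)\leq\frac12$. By \ref{gon} and Proposition \ref{small},
$$e-1=\gon(C_e)\leq\irr(E)\leq\gamma(n,\tfrac12).$$

In case (ii), Lemma \ref{germ2} and Proposition \ref{crepant} give
$$e-1=\gon(C_e)\leq\gon(\Sigma)\leq\gamma'(5).$$
Both inequalities contradict the choice of $e$.
\end{proof}

\begin{exmp}
Replace the family over $T_e$ by the constant family with equation $p_0$. The resulting singularity is the product of a klt cone and a smooth germ. It occurs on the product of a projective cone and a projective space, which is of Fano type. So the transversal singularities of $X_{n,e}$ and $X'_e$ are no obstruction by themselves: the obstruction comes from their variation along the singular locus.
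\end{exmp}

\end{document}
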